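\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\title{Local Operations Do Not Separate the Galois Orbits of Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent By work of Ellenberg and Wood, every local operation on dessins d'enfants that is defined over $\QQ$ (a Belyi-extending map) turns known Galois invariants into new ones. Starting from the description of operations as decorated spheres with three special vertices, we prove that the resulting infinite list of invariants is not complete. We construct two polyhedra that are not Galois conjugate, but have the same monodromy group, Nielsen class and lifting invariants after every operation. We also construct two non-conjugate dessins for which a single automorphism of the profinite fundamental group matches the results of all operations at once. For almost all dessins, the monodromy groups obtained from operations depend only on the passport.
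\end{abstract}

\section{Introduction}

The arithmetic of drawings on surfaces goes back to Klein, and took its present form with Bely\u{\i} \cite{Bel79} and Grothendieck \cite{Gro97}. Every polyhedron, and more generally every \emph{dessin d'enfant}, determines a covering of the projective line over a number field. The absolute Galois group of $\QQ$ therefore permutes these drawings, and a central problem is to find a list of invariants that separates all its orbits. The classical invariants are the passport and the monodromy group. The cartographic group \cite{JS97} and the lifting invariants of Serre \cite{Ser90} and Fried \cite{Fri95} give further information. Ellenberg \cite{Ell02} observed that the cartographic group is one member of a large family, and Wood \cite{Woo06} developed this into a general method: every \emph{Belyi-extending map} $O$ turns an invariant $I$ into the invariant $D\mapsto I(O(D))$. She separated two orbits on which the usual invariants agree, and proposed the search for further such maps as a way to separate more.

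There are infinitely many Belyi-extending maps, and every algebraic number occurs as a vertex of one of them. So it is natural to ask whether together they give a complete list. Earlier computations deal with one map at a time \cite{Woo06,Bon22}, and as far as we know the question was open. In this paper we answer it in the negative. We start from the description of local orientation-preserving operations on polyhedra by Goetschalckx, Coolsaet and Van Cleemput \cite{GCV20}, which extends \cite{BGS17}. There an operation is a triangulated sphere with three special vertices, and it is applied by a product formula. Belyi-extending maps are operations of this kind. We exploit the fact that an operation, however large, meets the branching of a dessin in only three points.

The rest of this section recalls dessins and operations. In Section~\ref{sec:typical} we introduce \emph{typical} dessins, which include almost all dessins, and determine their monodromy group after an arbitrary operation. Results of this type are known for compositions of polynomials \cite{KNR24,BKN26}. Here the outer function is an arbitrary rational function, and we rely on the classification of Neftin and Zieve \cite{NZ24}. In Section~\ref{sec:peripheral} we show that for suitable pairs of typical dessins, the results of an operation differ only by a \emph{peripheral automorphism}, which preserves all the invariants above. Finally, in Section~\ref{sec:orbits} we find such pairs in different Galois orbits: first two polyhedra, and then two dessins for which the automorphism does not depend on the operation.

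\subsection{Dessins and their invariants}

We write $v_0=0$, $v_1=1$, $v_2=\infty$ and $V=\{v_0,v_1,v_2\}$. The fundamental group of $\PP\setminus V$ is the free group $F=\langle x_0,x_1,x_2\mid x_0x_1x_2=1\rangle$, where $x_i$ is a loop around $v_i$. Groups act on the right, and $a^g=g^{-1}ag$. A \emph{triple} in a group is a generating sequence $(a_0,a_1,a_2)$ with $a_0a_1a_2=1$.

\begin{definition}
A \emph{dessin} $D$ of degree $n$ is a transitive action of $F$ on $n$ points. The permutations $a_i=D(x_i)$ form a triple in the \emph{monodromy group} $\Mon(D)\le S_n$. Their three cycle types form the \emph{passport} of $D$.
\end{definition}

Dessins correspond to \emph{Belyi maps} $\beta\colon W\to\PP$, that is, maps from a compact Riemann surface that are unramified outside $V$. These are defined over number fields, and $\Gal(\overline\QQ/\QQ)$ acts on them, preserving the passport and the monodromy group (see \cite{LZ04}). The genus of $D$ is that of $W$, and $D$ is \emph{plane} if the genus is $0$. A connected plane graph is a dessin on its directed edges, with $a_0$ the rotation around the vertices and $a_1$ the reversal. A \emph{polyhedron} is a simple 3-connected plane graph.

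Every dessin extends to an action of the profinite completion $\widehat F$.

\begin{definition}
A continuous automorphism $\alpha$ of $\widehat F$ is \emph{peripheral} if $\alpha(x_i)$ is conjugate to $x_i$ for each $i$. The dessin $D^\alpha$ is given by $D^\alpha(w)=D(\alpha(w))$. Two dessins $D$ and $D'$ are \emph{alike} if $D'\cong D^\alpha$ for some peripheral $\alpha$.
\end{definition}

The dessins $D$ and $D^\alpha$ have the same monodromy group as a permutation group, and their generators are conjugate in it. So they have the same passport, genus, automorphism group and Nielsen class. Lifting invariants are computed from the same conjugacy data in finite central extensions. The lifted generators again define a quotient of $\widehat F$, so these invariants agree as well.

\subsection{Operations}

\begin{definition}
An \emph{operation} is a non-constant rational function $O$ that is unramified outside $V$ and satisfies $O(V)\subseteq V$. If $D$ has Belyi map $\beta$, then $O(D)$ is the dessin with Belyi map $O\circ\beta$.
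\end{definition}

Operations are closed under composition. The Belyi-extending maps are the operations with rational coefficients. The preimage of the real projective line under $O$ is a triangulated sphere, in which the vertices have three types and $v_0,v_1,v_2$ are marked. Conversely, each such marked triangulation determines an operation. The double chamber decorations of \cite{GCV20} are those that satisfy certain conditions on the types and degrees of the vertices.

Let $E_O$ be the fibre of $O$ over the base point, and join each $e\in E_O$ to the base point by a path avoiding $V$. The lift of $w\in F$ that starts in $e$ ends in a point $ew$, and the chosen paths close it up to an element $s(e,w)\in F$. Then $O(D)$ is the action on $E_O\times\{1,\dots,n\}$ given by
\begin{equation}\label{eq:apply}
(e,c)\,w=\bigl(ew,\;c\,D(s(e,w))\bigr).
\end{equation}
This is the application rule of \cite{GCV20}, and Wood's extending patterns \cite{Woo06} lead to the same formula. We call the sets $\{e\}\times\{1,\dots,n\}$ \emph{blocks}. A cycle of $x_i$ on $E_O$ corresponds to a point of $O^{-1}(v_i)$, and the product of the elements $s(e,x_i)$ along the cycle is a loop around that point. Hence
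\begin{equation}\label{eq:cycle}
\text{this product is conjugate to $x_j$ if the point is $v_j$, and trivial if it is not in $V$.}
\end{equation}

An example is $\xi(w)=27w^2(w-1)^2/\bigl(4(w^2-w+1)^3\bigr)$. The dessin $\xi(D)$ is the triangulation $\beta^{-1}(\mathbb R\cup\{\infty\})$, viewed as an embedded graph. Each of its triangles has three distinct vertices, so its barycentric subdivision $\xi(\xi(D))$ is a simplicial triangulation. In particular, $\xi(\xi(D))$ is a polyhedron if $D$ is plane.

\section{Typical dessins}\label{sec:typical}

We need the following result, which we quote without proof. It depends on the classification of finite simple groups.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{NZ24}}]\label{thm:NZ}
There is a constant $n_0$ such that the monodromy group of every indecomposable complex rational function of degree at least $n_0$ is solvable or is one of the following:
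\begin{enumerate}
\item[(a)] $A_\ell$ or $S_\ell$, acting on $\ell$ letters;
\item[(b)] $A_\ell$ or $S_\ell$, acting on the sets of two letters;
\item[(c)] a group between $A_\ell^2$ and $S_\ell\wr S_2$, acting on the $\ell^2$ ordered pairs of letters.
\end{enumerate}
\end{theorem}

We take $n_0\ge81$, so that $\ell\ge9$. The group in (c) is primitive, so it interchanges the two factors. In all three cases the socle, $A_\ell$ or $A_\ell^2$, is the only minimal normal subgroup and has solvable quotient.

We will also use Scott's lemma \cite{Sco80}. It says that a subgroup of $A_n^d$ that projects onto every factor is a direct product of \emph{diagonals}. That is, the factors are partitioned into classes, and the diagonal of a class projects isomorphically onto each factor in the class and trivially to the others. The diagonals are the minimal normal subgroups of the subgroup. Finally, $\Aut(A_n)=S_n$ for $n\ge7$.

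\begin{definition}\label{def:typical}
A dessin of degree $n\ge n_0$ is \emph{typical} if its monodromy group contains $A_n$ and there are primes $p,q>41$ such that
\begin{enumerate}
\item $p$ divides the order of $a_0$, but not the orders of $a_1$ and $a_2$;
\item $q$ divides the order of $a_2$, but not the orders of $a_0$ and $a_1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:random}
The proportion of pairs $(a_0,a_1)\in S_n^2$ that define a typical dessin of positive genus tends to $1$ as $n\to\infty$.
\end{lemma}
\begin{proof}
By Dixon's theorem \cite{Dix69}, a random pair generates $A_n$ or $S_n$ with probability tending to $1$. The permutations $a_0,a_1,a_2$ are uniform and pairwise independent. The length of the cycle of $a_0$ through a given point is uniform on $\{1,\dots,n\}$, so with probability tending to $1$ its largest prime factor $p$ exceeds $(\log n)^2$. Given $a_0$, the expected number of cycles of $a_1$ with length divisible by $p$ is $\sum_{j\le n/p}1/(jp)\le(1+\log n)/p$, which tends to $0$. The same holds for $a_2$, and $q$ is found by symmetry. Finally, a plane dessin has $n+2$ cycles in total, while the expected number is at most $3(1+\log n)$.
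\end{proof}

Suppose that $G$ is the group of a Galois covering of $\PP$. A subgroup $H$ has a quotient curve, which we call the curve of $H$. A homomorphism $\pi$ from $H$ to a finite group defines a Galois covering of that curve. Its ramification indices are the orders of the images of the inertia groups. Restricting $\pi$ to a subgroup corresponds to pulling back this covering. At a point of local degree $e$, the pull-back replaces the index $m$ by $m/\gcd(m,e)$.

\begin{lemma}\label{lem:descent}
Let $C\to\PP$ be a Galois covering whose group contains $A_6$, and let $h$ be a rational function of degree $k\ge1$. Suppose that the pull-back along $h$ is unramified outside $V$. Suppose also that there are primes $p,q>41$ such that its ramification index is divisible by $p$ exactly at $v_0$, and by $q$ exactly at $v_2$. Then $k=1$.
\end{lemma}
\begin{proof}
Let $m_z$ be the index of $C\to\PP$ at $z$, let $m'_w$ be the index of the pull-back at $w$, and let $e_w$ be the local degree of $h$. Since $A_6$ does not act faithfully on a sphere or a torus, $C$ has genus at least $2$. So $\mu=\sum_z(1-1/m_z)-2$ is positive, and $\mu\ge1/42$ by Hurwitz's bound. From $e_w/m_{h(w)}\ge1/m'_w$ and $\sum_w(e_w-1)=2k-2$ we get
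\[
k\mu=\sum_w\Bigl(e_w-\frac{e_w}{m_{h(w)}}\Bigr)-2k\le\sum_w\Bigl(1-\frac1{m'_w}\Bigr)-2<1.
\]
Thus $k<42$, and no $e_w$ is divisible by $p$ or $q$.

Since $p$ divides $m_{h(v_0)}$, it divides $m'_w$ for all $w$ with $h(w)=h(v_0)$. So $v_0$ is alone in its fibre, and the same holds for $v_2$. After a change of coordinate on the target, $h(w)=w^k$. As $\mu>0$, there is a point $z\ne0,\infty$ with $m_z>1$. The pull-back ramifies at each of its $k$ preimages, so they are all equal to $v_1$.
\end{proof}

Let $\beta$ be the Belyi map of a typical dessin of degree $n$, and let $\Phi$ be a rational function of degree $d\ge1$. A general fibre of $\Phi\circ\beta$ consists of $d$ blocks, which are fibres of $\beta$. Let $G$ be the group of a Galois covering of $\PP$ that factors through $\Phi\circ\beta$. We write $G_0$ for the stabiliser of the first block, and $\rho\colon G_0\to S_n$ for the action on that block. The curve of $G_0$ is the source of $\Phi$, and $\rho$ defines the Galois closure of $\beta$. By L\"uroth's theorem, the curve of every subgroup containing $G_0$ is a sphere.

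The group $A_n^d$ has trivial centraliser in $S_n\wr S_d$, and $G$ permutes its factors transitively. So if $\Mon(\Phi\circ\beta)$ contains $A_n^d$, then so does each of its non-trivial normal subgroups.

\begin{theorem}\label{thm:kernel}
If $\beta$ is the Belyi map of a typical dessin of degree $n$ and $\Phi$ is any rational function of degree $d\ge1$, then $\Mon(\Phi\circ\beta)$ contains $A_n^d$.
\end{theorem}
\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Take $G=\Mon(\Phi\circ\beta)$, and let $B$ be the kernel of its action on the set of blocks.

Suppose first that $B\ne1$. Then $\rho(B)$ is a non-trivial normal subgroup of $\Mon(\beta)$, so $[B,B]$ is a subgroup of $A_n^d$ that projects onto every factor. Let $\Delta$ be its diagonal that acts on the first block, and let $H\ge G_0$ be the normaliser of $\Delta$. If we identify $\Delta$ with $A_n$ by $\rho$, conjugation gives a homomorphism $H\to S_n$ that extends $\rho$. Lemma~\ref{lem:descent}, applied to the map from the curve of $G_0$ to that of $H$, shows that $H=G_0$. An element that sends the first block to a block in the same class lies in $H$. So the classes are singletons, and $[B,B]=A_n^d$.

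It remains to prove that $B\ne1$. Write $\Phi=g\circ\Phi_1$, with $g$ indecomposable of degree at least $2$ and $\Phi_1$ of degree $d_1$. We call the fibres of $\Phi_1\circ\beta$ \emph{large blocks}. The stabiliser $G_1\ge G_0$ of the first large block acts on it as $M=\Mon(\Phi_1\circ\beta)$, which contains $A_n^{d_1}$ by induction. Let $L$ be the kernel of the action of $G$ on the set of large blocks.

Suppose $L\ne1$. On each large block, $L$ induces a group containing $A_n^{d_1}$. The image in that group of a minimal normal subgroup of $L$ is trivial or minimal normal. In the second case it cannot centralise $A_n^{d_1}$, so it is contained in $A_n^{d_1}$. Hence every minimal normal subgroup of $L$ lies in $B$, and we are done.

Now suppose $L=1$. Then $G=\Mon(g)$, with point stabiliser $G_1$. Since $|G|\ge n!/2$, the degree of $g$ is at least $n$, and we are in one of the cases (a), (b), (c). The intersection $S$ of $G_1$ with the socle is $A_{\ell-1}$, $A_{\ell-2}$ or $A_{\ell-1}^2$ respectively, and $G_1/S$ is solvable. In case (c) the socle is transitive, so $G_1$ interchanges the two factors. Thus $S$ is a minimal normal subgroup of $G_1$ in all cases. As $M$ is not solvable, $S$ maps isomorphically onto its minimal normal subgroup $A_n^{d_1}$.

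It follows that $G_0$ is the normaliser in $G_1$ of a simple factor $S'\cong A_n$ of $S$, and that $\rho$ is equivalent to the action on the $n$ letters moved by $S'$. Let $H$ be the normaliser in $G$ of the factor $A_\ell$ that contains $S'$, and let $\pi\colon H\to S_\ell$ be the action on its letters. Then $G_0$ is a proper subgroup of $H$. The restriction of $\pi$ to $G_0$ is the sum of $\rho$ and an action on the remaining one or two letters. In cases (a) and (c) only one letter remains, so this restriction has the same ramification indices as $\rho$. This contradicts Lemma~\ref{lem:descent}.

In case (b) we have $d_1=1$, and the indices differ by a factor of at most $2$. We get the same contradiction, unless some inertia group of $G_0$ is generated by the transposition $t$ of the two remaining letters. In that case $t$ lies in an inertia group of $G$. This group is cyclic, so it commutes with $t$ and is contained in $G_0$. It is therefore equal to $\langle t\rangle$. Each of the $\binom n2$ sets of two letters fixed by $t$ now gives a different point of the source of $\Phi$, at which the inertia group acts on the other $n$ letters as a transposition. So $\beta$ has more than three branch points, which is impossible.
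\end{proof}

\begin{theorem}\label{thm:same}
Let $D$ and $D'$ be typical dessins on $\{1,\dots,n\}$ with the same passport, and let $O$ and $O'$ be operations.
\begin{enumerate}
\item The permutation groups $\Mon(O(D))$ and $\Mon(O(D'))$ are equal.
\item If $O(D)\cong O'(D')$, then $O=O'$ and $D\cong D'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $d$ be the degree of $O$. The permutations $D(w)$ and $D'(w)$ have the same sign for all $w\in F$. By \eqref{eq:apply}, the two groups have the same image in $(S_n\wr S_d)/A_n^d$. Both contain $A_n^d$, so they are equal.

The blocks are the orbits of the only minimal normal subgroup of the monodromy group, so an isomorphism $\iota$ from $O(D)$ to $O'(D')$ respects them. If $\beta$ and $\beta'$ are the Belyi maps of $D$ and $D'$, this gives a M\"obius transformation $\nu$ with $\beta'\circ\iota=\nu\circ\beta$ and $O'\circ\nu=O$. It permutes the three branch points and preserves the orders of the $a_i$. These orders are pairwise different, so $\nu$ is the identity.
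\end{proof}

In positive genus we can also treat several operations together. For that we show that the alternating group of a block is independent of every plane covering.

\begin{lemma}\label{lem:genus}
Let $\beta\colon W\to\PP$ be the Belyi map of a typical dessin of positive genus, and let $\Phi$ and $\Psi$ be non-constant rational functions. Let $G$ be the group of a Galois covering that factors through both $\Phi\circ\beta$ and $\Psi$. Suppose that $N\le G_0$ is normal in $G$ and $\rho(N)\ge A_n$. Then the kernel $N'$ of the action of $N$ on the fibre of $\Psi$ also satisfies $\rho(N')\ge A_n$.
\end{lemma}
\begin{proof}
Write $\Psi=\Psi_1\circ g$ with $g$ indecomposable. By induction on the degree, we may assume that $N$ acts trivially on the fibre of $\Psi_1$. Then $N'=N_1\cap\dots\cap N_k$, where the $N_j$ are the kernels of the actions of $N$ on the fibres of $g$. Each $\rho(N_j)$ is trivial or contains $A_n$. If all of them contain $A_n$, then so does $\rho(N')$, because $N'$ contains the iterated commutator of the $N_j$. So suppose that $\rho(N_1)=1$.

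The stabiliser $G_1\le G$ of the corresponding fibre of $g$ maps onto $\Mon(g)$, and $N/N_1$ is a normal subgroup of $\Mon(g)$ with quotient $\rho(N)$. So $\Mon(g)$ is as in (a), (b) or (c) with $\ell=n$. Moreover, $\rho$ maps one factor of the socle isomorphically onto $A_n$, and is trivial on the other factor if there is one. Let $H\le G_1$ consist of the elements that normalise the first factor. Conjugation on it gives a homomorphism $\pi\colon H\to S_n$ that agrees with $\rho$ on $N$.

By Theorem~\ref{thm:kernel}, the group induced by $N$ on the fibre of $\Phi\circ\beta$ contains $A_n^d$. So the kernels of the actions of $N$ on the $d$ blocks are pairwise different. Since $H$ normalises the first of them, $H\le G_0$. Both $\pi$ and $\rho|_H$ are determined by conjugation on $\rho(N)$, so they are equal. The covering $W'$ of degree $n$ of the curve of $H$ defined by $\pi$ is therefore a pull-back of $W$, and has positive genus.

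In case (a), $W'$ is the source of $g$, which is a sphere. In case (b), the permutation character on letters is contained in the one on sets of two letters. The genus of a quotient curve is the inner product of its permutation character with the character of the holomorphic differentials. So $W'$ again has genus $0$.

In case (c), let $U$ be the curve of the stabiliser in $H$ of an ordered pair. It is a double covering of the source of $g$, say with involution $\iota$. The two coordinates of the pair define two different subfields of the function field of $U$, which are interchanged by $\iota$. One of them belongs to a map $\varphi\colon U\to W'$. Embed $W'$ in its Jacobian. The map $\varphi+\varphi\circ\iota$ factors through a sphere, so it is constant. Then $\iota$ preserves the subfield of $\varphi$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:joint}
Let $D$ be a typical dessin of positive genus, and let $O_1,\dots,O_k$ be different operations of degrees $d_1,\dots,d_k$. Then the group induced by $F$ on the disjoint union of the $O_j(D)$ contains $A_n^{d_1+\dots+d_k}$.
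\end{theorem}
\begin{proof}
Let $N$ be the subgroup that maps every block to itself. By Theorem~\ref{thm:kernel} and repeated use of Lemma~\ref{lem:genus}, it induces at least $A_n$ on each block. So $[N,N]$ is a product of diagonals. On $O_j(D)$ it induces a non-trivial normal subgroup of $\Mon(O_j(D))$, so no class contains two blocks of $O_j(D)$.

Suppose that a class contains a block of $O_i(D)$ and a block of $O_j(D)$. Both blocks have the same stabiliser, namely the normaliser of the diagonal. Its actions on them are equivalent, since both are given by conjugation on the diagonal. Hence $O_i(D)\cong O_j(D)$, and $i=j$ by Theorem~\ref{thm:same}.
\end{proof}

\section{Peripheral automorphisms}\label{sec:peripheral}

So far we compared monodromy groups. To show that two dessins are alike, we have to lift a change of generators from a finite group to $\widehat F$.

Let $(b_0,b_1,b_2)$ be a triple in a finite group $G$, and let $R$ be the kernel of the map $F\to G$ that sends $x_i$ to $b_i$. Then $\widetilde G=F/[R,F]$ is a central extension of $G$ by $Z=R/[R,F]$, and $G$ acts on it by conjugation.

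\begin{definition}
A \emph{twist} of $(b_0,b_1,b_2)$ is an element $g=(g_0,g_1,g_2)\in G^3$ such that $(b_0^{g_0},b_1^{g_1},b_2^{g_2})$ is again a triple in $G$. Its \emph{obstruction} is $\delta(g)=x_0^{g_0}x_1^{g_1}x_2^{g_2}\in Z$.
\end{definition}

This is a relative form of the lifting invariant. Suppose that $\delta(g)=1$, and that $b_i^*$ are lifts of the $b_i$ with product $1$ in any central extension of $G$. There is a homomorphism from $\widetilde G$ sending $x_i$ to $b_i^*$, so the elements $(b_i^*)^{g_i}$ also have product $1$.

The next lemma is a relative version of Frobenius' counting formula. The passage from counting to automorphisms that follows it imitates Gasch\"utz's lemma \cite{Gas55}; see \cite{HMP20} for a similar argument about words.

\begin{lemma}\label{lem:count}
Let $g$ be a twist with $\delta(g)=1$. Let $H\to G$ be a surjection of finite groups with kernel $J$, and let $C_i$ be an orbit of $J$ acting by conjugation on the preimage of $b_i$. Then the equation $c_0c_1c_2=1$ has as many solutions with $c_i\in C_i$ as with $c_i\in C_i^{g_i}$.
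\end{lemma}
\begin{proof}
Note that $C_i^{g_i}$ does not depend on the lift of $g_i$ to $H$. Let $S_i\in\CC H$ be the sum of the elements of $C_i$. It commutes with $J$, and $S_0S_1S_2\in\CC J$. The first number of solutions is
\[
\frac1{|J|}\sum_\chi\chi(1)\,\chi(S_0S_1S_2),
\]
where $\chi$ runs through the irreducible characters of $J$. We show that each $\chi$ contributes equally to both numbers.

Let $\varepsilon_\chi$ be the central idempotent of $\chi$. Then $\varepsilon_\chi S_i=S_i\varepsilon_\chi=\varepsilon_{\chi'}S_i$, where $\chi'$ is the conjugate of $\chi$ by a lift of $b_i$. So $S_i\varepsilon_\chi=0$ if $\chi'\ne\chi$. Since both triples generate $G$, only $H$-invariant characters contribute to either number.

Let $\chi$ be invariant, and let $r$ be a representation with character $\chi$. Let $H^*$ be the group of pairs $(h,T)$ of an element of $H$ and an invertible matrix with $T^{-1}r(j)T=r(j^h)$ for all $j\in J$. By Schur's lemma it is a central extension of $H$ by $\CC^\times$. The pairs $(j,r(j))$ form a normal subgroup $J^*$, and $H^*/J^*$ is a central extension of $G$ by $\CC^\times$. Choose lifts $b_i^*\in H^*/J^*$ with product $1$.

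Each $c\in C_i$ has exactly one lift $(c,T_c)$ above $b_i^*$. Conjugation by $J^*$ permutes these lifts, so $\sum_{c\in C_i}T_c$ is a scalar $\lambda_i$. A product of three lifts, one for each $i$ in order, lies in $J^*$. Therefore $r(S_0S_1S_2)=\lambda_0\lambda_1\lambda_2$. Conjugating the lifts of $C_i$ by an element above $g_i$ gives the lifts of $C_i^{g_i}$ above $(b_i^*)^{g_i}$, and does not change $\lambda_i$. Since the $(b_i^*)^{g_i}$ have product $1$, the same computation gives $\lambda_0\lambda_1\lambda_2$ for the orbits $C_i^{g_i}$.
\end{proof}

\begin{lemma}\label{lem:lift}
If $g$ is a twist with $\delta(g)=1$, there is a peripheral automorphism $\alpha$ such that the image of $\alpha(x_i)$ in $G$ is $b_i^{g_i}$ for each $i$.
\end{lemma}
\begin{proof}
Let $H$ be a finite quotient of $\widehat F$ through which the map to $G$ factors, and let $C_i$ be the orbit of the image of $x_i$ as above. Every solution of either kind generates a subgroup that maps onto $G$. For such a subgroup $H'$, the set $C_i\cap H'$ is a union of orbits of $J\cap H'$, and $g_i$ can be lifted to $H'$. By Lemma~\ref{lem:count}, $H'$ contains equally many solutions of both kinds. By induction on $|H'|$, equally many of them generate $H'$. The images of the $x_i$ generate $H$, so some solution of the second kind also generates $H$.

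Consider the set of $(u_0,u_1,u_2)\in\widehat F^3$ above $g$ for which the $x_i^{u_i}$ map to a triple in $H$. It is closed and non-empty, and it shrinks as $H$ grows. By compactness these sets have a common element. Then $x_i\mapsto x_i^{u_i}$ defines a surjective endomorphism of the finitely generated profinite group $\widehat F$, which is therefore an automorphism.
\end{proof}

We can now compare the results of an operation. The special vertex $v_1$ will be used to remove the obstruction. We need two facts due to Schur \cite{Sch11}. For $n\ge8$, the only perfect central extensions of $A_n$ are $A_n$ and its double cover $2.A_n$. In a double cover of $S_n$ containing $2.A_n$, the commutator of lifts of two disjoint odd permutations is the central involution.

\begin{theorem}\label{thm:alike}
Let $D$ and $D'$ be typical dessins with the same passport, in which $a_1$ is odd and has at least two fixed points. Then $O(D)$ and $O(D')$ are alike for every operation $O$. If the genus is positive, there is one peripheral automorphism $\alpha$ with $O(D)^\alpha\cong O(D')$ for all $O$.
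\end{theorem}
\begin{proof}
Exactly one of $a_0,a_1,a_2$ is even. We relabel $D'$ so that this permutation is the same in both dessins. Odd permutations with the same cycle type are conjugate under $A_n$, so $D(x_j)$ and $D'(x_j)$ are conjugate under $A_n$ for each $j$. Since $D(w)$ and $D'(w)$ always have the same sign, this remains true if $x_j$ is replaced by a conjugate in $F$.

Take one operation, or any finite set of operations if the genus is positive. Let $E$ be the disjoint union of their sets $E_O$. By \eqref{eq:apply}, the dessins $D$ and $D'$ give actions of $F$ on $E\times\{1,\dots,n\}$, in which $x_i$ acts as $b_i$ and $b_i'$ respectively. These actions agree modulo $K=A_n^E$. Both images contain $K$ by Theorems~\ref{thm:kernel} and~\ref{thm:joint}, so they are the same group $G$.

We first find $g_i\in K$ with $b_i^{g_i}=b_i'$. Let $e_0,\dots,e_{r-1}$ be a cycle of $x_i$ on $E$, and put $u_j=D(s(e_j,x_i))$ and $u_j'=D'(s(e_j,x_i))$. By \eqref{eq:cycle} and the first paragraph, some $k_0\in A_n$ conjugates $u_0\cdots u_{r-1}$ to $u_0'\cdots u_{r-1}'$. The permutations $k_{j+1}=u_j^{-1}k_ju_j'$ are even, and $k_r=k_0$. We take $k_j$ as the component of $g_i$ at $e_j$. Doing this for all cycles gives a twist $g\in K^3$.

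For $e\in E$, let $\widetilde K_e\le\widetilde G$ be the commutator subgroup of the preimage of the factor of $K$ at $e$. It is a perfect central extension of $A_n$, so $Z_e=\widetilde K_e\cap Z$ has order at most $2$. Different groups $\widetilde K_e$ commute, by the three subgroups lemma. Their product $\widetilde K$ is normal in $\widetilde G$, maps onto $K$, and meets $Z$ in the product of the $Z_e$. Since $g\in K^3$, the obstruction $\delta(g)$ lies in $\widetilde K\cap Z$. To remove it, it suffices to show that we can multiply $\delta(g)$ by any $z\in Z_e$ without changing the $b_i^{g_i}$.

Suppose $z\ne1$, with $e\in E_O$. As $z$ is central and $G$ is transitive on $E_O$, we may move $e$ within $E_O$. Let $v_i=O(v_1)$, and take $e$ on the cycle of $x_i$ that corresponds to the point $v_1$. If this cycle has length $r$, then $b_i^r$ acts on the block of $e$ as a conjugate $a$ of $a_1$. Let $t$ be a transposition of two fixed points of $a$, and let $\kappa\in\widetilde K_e\cong2.A_n$ be a lift of the even permutation $at$. An automorphism of $A_n$ has only one lift to $2.A_n$, so we can compute in the double cover of $S_n$ that $\kappa^{x_i^r}=z\kappa$. The element
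\[
k=\kappa\,\kappa^{x_i}\cdots\kappa^{x_i^{r-1}}
\]
has commuting factors, so $k^{x_i}=zk$ and hence $x_i^k=zx_i$. If $\bar k$ is its image in $K$, replacing $g_i$ by $\bar kg_i$ keeps $b_i^{g_i}$ and multiplies $\delta(g)$ by $z$.

So we may assume $\delta(g)=1$, and Lemma~\ref{lem:lift} gives a peripheral automorphism that works for all the chosen operations. The peripheral automorphisms form a closed subset of the compact group $\Aut(\widehat F)$, and each condition $O(D)^\alpha\cong O(D')$ is closed. The last statement follows by compactness.
\end{proof}

\section{Galois orbits}\label{sec:orbits}

It remains to find dessins as in Theorem~\ref{thm:alike} that are not Galois conjugate. In the plane we use the rational functions from Bely\u{\i}'s second proof of his theorem \cite{Bel02}.

\begin{lemma}\label{lem:example}
There are non-isomorphic typical plane dessins $D$ and $D'$ with the same passport, such that $a_1$ is a 4-cycle and the Belyi map of $D$ has rational coefficients.
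\end{lemma}
\begin{proof}
Let $q\equiv2\pmod{43}$ be a sufficiently large prime, and put $(r_1,\dots,r_5)=(-q,-1,0,42,q)$. The products $\Pi_i=\prod_{j\ne i}(r_i-r_j)$ are
\begin{gather*}
\Pi_1=2q^2(q-1)(q+42),\qquad\Pi_3=42q^2,\qquad\Pi_5=2q^2(q+1)(q-42),\\
\Pi_2=-43(q^2-1),\qquad\Pi_4=-42\cdot43\,(q^2-42^2).
\end{gather*}
Let $L>0$ be their least common multiple, and let $n_i=L/\Pi_i$. These integers have greatest common divisor $1$. The prime $43$ divides exactly $n_1,n_3,n_5$, and $q$ divides exactly $n_2,n_4$. For large $q$ we also have $n_1\ne n_5$, $n_2\ne n_4$ and $n_1+n_5<|n_2|$.

The function $\beta(w)=\prod_i(w-r_i)^{n_i}$ has logarithmic derivative
\[
\sum_i\frac{n_i}{w-r_i}=\frac{L}{\prod_i(w-r_i)}.
\]
So $\sum_in_i=0$, and $\beta$ takes the value $1$ at $\infty$ with multiplicity $4$. All its other critical points are zeros or poles. It is therefore the Belyi map of a plane dessin $D$ of degree $n=|n_2|+|n_4|>q$. Here $a_0$ has cycle lengths $n_1,n_3,n_5$, the permutation $a_1$ is a 4-cycle, and $a_2$ has cycle lengths $|n_2|,|n_4|$.

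Every dessin with this passport is plane. We show that it is typical. Suppose that it has a non-trivial system of imprimitivity. If $a_1$ fixes all its parts, then $a_0$ and $a_2$ permute the parts cyclically. The number of parts then divides all $n_i$, which is impossible. Otherwise, two parts lie in the support of $a_1$, so the parts have size $2$. The Belyi map is then invariant under a M\"obius involution. This involution fixes the point of multiplicity $4$ over $v_1$, and both poles since their orders differ. That is impossible too. So the monodromy group is primitive and contains the double transposition $a_1^2$. By a theorem of Jordan, such a group of degree greater than $8$ contains $A_n$ (see \cite[Section 3.3]{DM96}). Definition~\ref{def:typical} now holds with $p=43$.

Finally we give two different dessins with this passport, so that at least one of them can serve as $D'$. Let $m=|n_2|$ and $\{i,j\}=\{n_1,n_5\}$. On the points $0,\dots,n-1$, put
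\[
a_2=(0,1,\dots,m-1)(m,\dots,n-1),\qquad a_1=(0,\,m,\,i+j,\,i),\qquad a_0=(a_1a_2)^{-1}.
\]
This action is transitive, and $a_2a_1$ has cycles of lengths $i$, $j$ and $n-i-j=n_3$. An isomorphism between the dessins for $i=n_1$ and $i=n_5$ commutes with $a_2$, so it preserves both of its cycles. It fixes $m$, the only point of the second cycle moved by $a_1$. Hence it fixes $0=ma_1^{-1}$, and so every point of the first cycle. But it has to send $0a_1^{-1}=n_1$ to $n_5$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:polyhedra}
There are two polyhedra $P$ and $P'$ that are not Galois conjugate, such that $O(P)$ and $O(P')$ are alike for every operation $O$. In particular, $O(P)$ and $O(P')$ always have the same passport, automorphism group, monodromy group, Nielsen class and lifting invariants.
\end{theorem}
\begin{proof}
Take $D$ and $D'$ from Lemma~\ref{lem:example}, and put $P=\xi(\xi(D))$ and $P'=\xi(\xi(D'))$. These are polyhedra, and they are not isomorphic by Theorem~\ref{thm:same}. The Belyi map of $P$ has rational coefficients, so $P$ is alone in its Galois orbit. For every operation $O$, we can apply Theorem~\ref{thm:alike} to the operation $O\circ\xi\circ\xi$.
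\end{proof}

The automorphism in this theorem may depend on $O$. This leaves room for invariants that compare the results of several operations, such as the monodromy group of their disjoint union. These do not suffice either.

\begin{theorem}\label{thm:all}
There are two dessins $X$ and $X'$ that are not Galois conjugate, and a peripheral automorphism $\alpha$, such that $O(X)^\alpha\cong O(X')$ for all operations $O$. Moreover, $\alpha$ fixes every plane dessin up to isomorphism.
\end{theorem}
\begin{proof}
The proportion of odd permutations with exactly two fixed points in $S_n$ tends to a positive limit. An isomorphism class of dessins accounts for at most $n!$ pairs of permutations. By Lemma~\ref{lem:random}, there is thus a constant $c>0$ such that for large $n$, at least $c\cdot n!$ classes of typical dessins of positive genus have such an $a_1$. There are at most $8^n$ passports. So there are two non-isomorphic dessins $D$ and $D'$ of positive genus as in Theorem~\ref{thm:alike}. Let $\alpha$ be the automorphism given by that theorem.

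We use one more operation to record the field of $D$. Let $\QQ(\theta)$ be a Galois number field over which $D$ is defined. It contains finitely many roots of unity. After adding a large integer to $\theta$, we may therefore assume that $\theta\ne0$ and that no quotient of two different conjugates of $\theta$ is a root of unity. By \cite{Bel79}, there is a Belyi map $b\in\QQ(w)$ that sends $0$, $\theta$ and $\infty$ into $V$. Then $Q(w)=b(\theta w)$ is an operation. Put $X=Q(D)$ and $X'=Q(D')$. Since $O\circ Q$ is an operation, $O(X)^\alpha\cong O(X')$ for all $O$.

Suppose that $\gamma(X)\cong X'$ for some $\gamma\in\Gal(\overline\QQ/\QQ)$. The dessin $\gamma(D)$ is typical and has the passport of $D'$. By Theorem~\ref{thm:same}, $\gamma(Q)=Q$ and $\gamma(D)\cong D'$. The first equation says that $b$ is invariant under multiplication of the variable by $\gamma(\theta)/\theta$, which must then be a root of unity. So $\gamma(\theta)=\theta$, and $D\cong\gamma(D)\cong D'$, a contradiction.

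Finally, the Belyi map of any plane dessin becomes an operation $O$ if we move three of its points over $V$ to $v_0,v_1,v_2$. The plane dessin is then the action of $F$ on the set of blocks of both $O(D)$ and $O(D')$. The isomorphism $O(D)^\alpha\cong O(D')$ respects blocks, so $\alpha$ fixes this dessin.
\end{proof}

For operations with rational coefficients, these two theorems say that the Galois invariants obtained from the classical ones by Belyi-extending maps do not form a complete list, whether the maps are used one at a time or together.

\end{document}
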